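\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newcommand{\p}{{\mathbb P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of the diameter bound\\ for gravitational allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d\ge 3$, Chatterjee, Peled, Peres and Romik proved that the basins of attraction of the gravitational field of a standard Poisson process in $\R^d$ form a fair allocation, and that the diameter $X$ of the basin containing the origin has an exponential tail up to logarithmic factors. We give a short, self-contained proof that treats all dimensions together. It yields the slightly stronger bound
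$$ \p(X>R)\le C\exp\Big[-cR(\log R)^{\beta_d}\Big],\qquad R>2, $$
with $\beta_3=0$ and $\beta_d=\frac{d-1}{d}$ for $d\ge4$. The earlier exponents were any number below $-4/3$ for $d=3$, and $\frac{d-2}{d}$ for $d\ge 4$. The main simplification comes from examining a long flow curve only near a sparse, Cantor-like set of points.
\end{abstract}

\bigskip \noindent AMS subject classification: 60D05, 60G55.

\bigskip \noindent Key words: Gravitational allocation, Poisson process, gradient flow, coarse-graining.

\newpage
\tableofcontents

\section{Introduction \label{sec:intro}}

Let $\cZ$ be a Poisson process of unit intensity in $\R^d$, whose points we call {\bf stars}. An {\bf allocation} is a measurable map $\psi:\R^d\to\cZ\cup\{\infty\}$ for which $\psi^{-1}(\infty)$ is a null set and the {\bf cell} $\psi^{-1}(z)$ of every star $z$ has volume $1$. An {\bf allocation rule} assigns an allocation $\psi_\cZ$ to almost every configuration, measurably and in such a way that $\psi_{\cZ+u}(x+u)=\psi_\cZ(x)+u$ for all $x,u\in\R^d$. The quality of a rule is measured by the tail of the {\bf allocation diameter} $X$, the diameter of the cell that contains the origin.

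For $d\le2$ every rule has $\E X^{d/2}=\infty$, by a result of Holroyd and Peres \cite{HP}. The stable marriage rule of Hoffman, Holroyd and Peres \cite{HHP} exists in all dimensions, but has $\E X^d=\infty$. Allocation by a gradient flow was proposed by Sodin and Tsirelson \cite{ST} for the zeros of the Gaussian entire function, and was analyzed in that setting by Nazarov, Sodin and Volberg \cite{NSV}. Chatterjee, Peled, Peres and Romik \cite{CPPR} constructed its Poisson counterpart, {\bf gravitational allocation}, for $d\ge3$. This was the first Poisson rule with a tail lighter than every power. Later, Mark\'o and Tim\'ar \cite{MT} attained the optimal tail $\exp(-cR^d)$ with a different rule, and Holden, Peres and Zhai \cite{HPZ} studied gravitational allocation on the two-dimensional sphere.

This paper gives a simpler proof of the main theorem of \cite{CPPR}. We first recall the construction. From now on $d\ge3$, and $\kappa_d$ is the volume of the unit ball. Put
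$$ g(x)=\frac{x}{|x|^d},\qquad \varphi(x)=\frac{|x|^{2-d}}{d-2}, $$
so that $\nabla\varphi=-g$. The {\bf force} at $x$ is obtained by adding up the attractions of the stars, nearest first:
\begin{equation}\label{eq:force}
F(x)=\lim_{T\to\infty}\ \sum_{z\in\cZ,\ |z-x|\le T} g(z-x).
\end{equation}

\begin{prop}[Existence of the force and the potential]\label{prop:exist}
Almost surely, the limit \eqref{eq:force} exists for every $x\in\R^d\setminus\cZ$, and $F=-\nabla U$, where
\begin{equation}\label{eq:potential}
U(x)=-\lim_{T\to\infty}\ \sum_{z\in\cZ,\ |z|\le T}\big(\varphi(z-x)-\varphi(z)\big)-\frac{\kappa_d}{2}|x|^2 .
\end{equation}
The function $U$ is $C^2$ on $\R^d\setminus\cZ$, and the series may be differentiated twice term by term. Moreover, $\operatorname{div}F=d\kappa_d$ on $\R^d\setminus\cZ$, and $F(x)=g(z-x)+O(1)$ as $x$ tends to a star $z$.
\end{prop}

A {\bf flow curve} is a solution of $\dot Y=F(Y)$. Let $Y_x$ be the flow curve started at $x$, and let $\tau_x\in(0,\infty]$ be its lifetime. The {\bf basin} $\cB(z)$ of a star $z$ consists of $z$ and all $x$ such that $Y_x(t)\to z$ as $t\uparrow\tau_x$. Set $\psi_\cZ=z$ on $\cB(z)$, and $\psi_\cZ=\infty$ outside the basins.

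\begin{thm}[Fairness and the tail of the diameter]\label{thm:main}
The map $\cZ\mapsto\psi_\cZ$ is an allocation rule, and almost surely every cell is bounded. There are constants $C,c>0$, depending only on $d$, such that for all $R>2$,
\begin{equation}\label{eq:main}
\p(X>R)\le
\begin{cases}
C\exp(-cR), & d=3,\\[3pt]
C\exp\big(-cR(\log R)^{\frac{d-1}{d}}\big), & d\ge4.
\end{cases}
\end{equation}
\end{thm}

This contains \cite[Theorem 2]{CPPR}, in which the rates are $R(\log R)^{-4/3-\alpha}$, with $\alpha>0$ arbitrary, for $d=3$, and $R(\log R)^{(d-2)/d}$ for $d\ge4$. As in \cite{NSV,CPPR}, the work lies in showing that long flow curves are rare.

\begin{thm}[Crossings of an annulus]\label{thm:cross}
Let $E_R$ be the event that some flow curve meets both of the spheres $\{|x|=R\}$ and $\{|x|=2R\}$. Then \eqref{eq:main} holds with $\p(E_R)$ in place of $\p(X>R)$.
\end{thm}

\paragraph{Further remarks.}
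{\bf (i)} The proof of the crossing bound in \cite[Sections 6--10]{CPPR} uses a joint density estimate, large deviations bounds that are uniform over moving annuli, three nested grids, a multiscale covering argument, and a second percolation argument for nearby stars. It relies on a stationary potential, which exists only for $d\ge5$, and is then adapted to $d=4$ and to $d=3$. Here these steps are replaced by five short lemmas (Lemmas \ref{lem:small}--\ref{lem:skeleton} and \ref{lem:good}) and a union bound. The cases $d=3$ and $d\ge4$ differ only in the size of one variance and the resulting choice of parameters. No result of \cite{CPPR} is assumed.
\\
{\bf (ii)} The general strategy comes from \cite{CPPR} and the first arXiv version of \cite{NSV}: a long curve that loses little potential must have many stretches where the force is small, and these are excluded by a first moment bound. Sections \ref{sec:derive} and \ref{sec:exist} are condensed versions of arguments in \cite{CPPR}, included for completeness. Lemma \ref{lem:small} is a quantitative form of the injectivity argument in \cite[Section 6]{CPPR}, which is credited there to the referee.
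\\
{\bf (iii)} Replacing a path by the leaves of a binary tree is a known device in strongly correlated percolation; see Sznitman \cite{Sz}. Scales whose ratio tends to $2$, which make the number of leaves linear in the length, were used by Popov and Teixeira \cite{PT} and by Goswami, Rodriguez and Severo \cite[Section 4]{GRS}. Lemma \ref{lem:skeleton} is a bare version of this construction.
\\
{\bf (iv)} It is shown in \cite{CPPR2} that $\p(X>R)=\exp(-R^{1+o(1)})$, so the power of $R$ in \eqref{eq:main} cannot be increased. We make no claim about the sharpness of the logarithmic factors.

\paragraph{A reading guide.}
Section \ref{sec:prelim} collects notation and two standard facts about the Poisson process, and Section \ref{sec:outline} describes the argument informally. Theorem \ref{thm:main} is deduced from Theorem \ref{thm:cross} in Section \ref{sec:derive}, and Proposition \ref{prop:exist} is proved in Section \ref{sec:exist}. A reader who knows \cite{CPPR} can skip these two sections. Sections \ref{sec:small} and \ref{sec:large} contain the three probabilistic estimates, which are combined in Section \ref{sec:proof}.

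\section{Preliminaries \label{sec:prelim}}

The letters $C,c$ stand for positive constants that depend only on $d$ and may change from line to line. We write $B(x,t)$ for the closed Euclidean ball, $\vol$ for Lebesgue measure, and $|W|$ for the cardinality of a finite set. Sums over $z$ run over the stars.

By homogeneity, $|D^kg(x)|\le C|x|^{1-d-k}$ for $k=0,1,2$. The matrix $Dg(x)=|x|^{-d}(\Id-d\,xx^{\sf T}/|x|^2)$ has trace zero, and both $g$ and $Dg$ have mean zero on every sphere centered at the origin. Newton's shell theorem gives
\begin{equation}\label{eq:newton}
\int_{B(0,T)}g(u-x)\,du=-\kappa_d\,x\qquad (|x|\le T).
\end{equation}

For a bounded function $f$ with bounded support, let $I(f)=\sum_z f(z)-\int f$. This variable has mean $0$ and variance $\|f\|_2^2$, so $I$ extends to an isometry on $L^2(\R^d)$. For fixed $w$ and $f\in L^2$, the martingale $I(f\one_{B(w,T)})$ converges almost surely to $I(f)$ as $T\to\infty$.

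We use two standard facts; see \cite[Chapters 3 and 4]{LP}. The first is the formula $\E e^{I(f)}=\exp\int(e^f-1-f)$, for bounded $f$ with bounded support. Together with Fatou's lemma it gives
\begin{equation}\label{eq:exp}
\E e^{I(f)}\le \exp\big(\|f\|_2^2\big)\qquad\text{for all $f\in L^2$ with $|f|\le1$.}
\end{equation}
The second is a case of the multivariate Mecke equation: for disjoint balls $B_1,\dots,B_m$ and a measurable function $\Phi\ge0$ of the configuration,
\begin{equation}\label{eq:mecke}
\E\Big[\Phi(\cZ)\prod_{j=1}^m|\cZ\cap B_j|\Big]
=\int_{B_1\times\dots\times B_m}\E\,\Phi\big(\cZ\cup\{y_1,\dots,y_m\}\big)\,dy .
\end{equation}

Finally, call a finite set $W\subset\R^d$ {\bf $S$-sparse} if
$$ \sum_{v\in W\setminus\{w\}}|v-w|^{-2}\le S^{-2}\qquad\text{for every }w\in W. $$
Distinct points of such a set are at distance at least $S$, and therefore $\sum_{v\ne w}|v-w|^{-d}\le S^{-d}$. Subsets of $S$-sparse sets are $S$-sparse.

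\section{Proof outline \label{sec:outline}}

Take a large parameter $K$, let $\eps=e^{-K}$, and let $S$ be of order $K^{1/d}$. Near a given point $w$, the set where $|F|\le2\eps$ should have volume about $\eps^d$. Suppose that $|F|<\eps$ somewhere on a fixed proportion of the spheres $\partial B(w,t)$, $1\le t\le2$, and that $DF$ is not too large there. Then this volume is at least about $\eps^{d-1}$, which is unlikely. So a typical point $w$ is surrounded by many spheres on which $|F|\ge\eps$, and a flow curve that passes near $w$ loses potential of order $\eps$.

We need this at many points at once. The influence of a star on $DF$ decays like the $d$-th power of the distance. This just fails to be summable over a lattice, but it is summable over a sparse set. On an $S$-sparse set we can therefore show that each atypical point costs a factor $e^{-cK}$, as if the points were independent.

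Every crossing curve passes near an $S$-sparse set of about $R/S$ points, taken from a family small enough for a union bound. So, except with probability about $\exp(-cKR/S)$, a crossing curve loses potential at least $\eps^2R$. A single exponential moment shows that such a loss is itself unlikely. We can afford a constant $K$ when $d=3$, and $K$ of order $\log R$ when $d\ge4$.

\section{Derivation of Theorem \ref{thm:main} \label{sec:derive}}

Assume Proposition \ref{prop:exist} and Theorem \ref{thm:cross}. Equivariance is clear from \eqref{eq:force}. Near a star $z$, a flow curve satisfies
\begin{equation}\label{eq:nearstar}
\frac{d}{dt}|Y-z|^d=-d+O\big(|Y-z|^{d-1}\big).
\end{equation}
Hence $\cB(z)$ contains a small ball around $z$, and consists of the points whose curves enter that ball. By continuous dependence of solutions on the data, the basins are open and the rule is measurable.

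\paragraph{Boundedness.}
Fix $R$, and suppose that $\cB(z)$ meets both $B(0,R)$ and the complement of $B(0,4R)$. If $|z|>2R$ then $E_R$ occurs, and if $|z|<2R$ then $E_{2R}$ occurs. Almost surely no star has $|z|=2R$. So such a basin exists with probability at most $\p(E_R)+\p(E_{2R})$. An unbounded basin would have this property for all large $R$, so almost surely there is none.

\paragraph{Volume.}
Fix a star $z$. A curve run backwards from a point of $\cB(z)\setminus\{z\}$ stays in the bounded set $\cB(z)$, and by \eqref{eq:nearstar} it stays away from the stars. It therefore exists for all time. Thus the backward flow for time $t$ is a diffeomorphism of $\cB(z)\setminus\{z\}$ onto its subset $\{\tau_x>t\}$. Since $\operatorname{div}F=d\kappa_d$, its Jacobian is $e^{-d\kappa_dt}$ by Liouville's formula, and
$$ \vol\{x\in\cB(z)\setminus\{z\}:\tau_x\le t\}=(1-e^{-d\kappa_dt})\vol(\cB(z)). $$
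By \eqref{eq:nearstar}, $\tau_x\sim|x-z|^d/d$ as $x\to z$, and $\tau_x$ is bounded away from $0$ on the part of $\cB(z)$ outside any neighborhood of $z$. So the left side is asymptotic to $d\kappa_dt$ as $t\to0$, which gives $\vol(\cB(z))=1$.

\paragraph{Covering.}
For $m,n\in\Z^d$ let $Q_m=m+[0,1)^d$ and $\mu(m,n)=\E\vol(Q_m\cap\psi_\cZ^{-1}(Q_n))$. Stationarity gives $\mu(0,n)=\mu(-n,0)$, so
$$ \sum_n\mu(0,n)=\sum_m\mu(m,0)=\E|\cZ\cap Q_0|=1 . $$
Hence, almost surely, almost every point of $Q_0$ is allocated to a star, and the same holds in every $Q_m$. By stationarity the origin almost surely lies in a cell.

\paragraph{The tail.}
If $X>8R$, then the cell of the origin is not contained in $B(0,4R)$. As above, $\p(X>8R)\le\p(E_R)+\p(E_{2R})$, and \eqref{eq:main} follows. \qed

\section{Existence of the force and the potential \label{sec:exist}}

We prove Proposition \ref{prop:exist} in two steps.

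\subsection{Summation around the origin}

Outside the unit ball, $g$ and $Dg$ are square integrable, and they have mean zero on spheres. So $\sum_{|z|\le T}g(z)$ and $\sum_{|z|\le T}Dg(z)$ converge almost surely as $T\to\infty$. Also $\sum_z|z|^{-d-1}<\infty$ almost surely.

Fix $\rho\ge1$ and set aside the finitely many stars in $B(0,2\rho)$. For the other stars and $|x|\le\rho$ we have $|Dg(z-x)-Dg(z)|\le C\rho|z|^{-d-1}$. So $\sum_{2\rho<|z|\le T}Dg(z-x)$ converges uniformly on $B(0,\rho)$. Integrating twice from the origin gives the same for the sums of $g(z-x)$ and of $\varphi(z-x)-\varphi(z)$. This proves every assertion of the proposition, with $F$ replaced by
$$ -\nabla U(x)=\lim_{T\to\infty}\sum_{|z|\le T}g(z-x)+\kappa_dx . $$

\subsection{Moving the center of summation}

It remains to show that almost surely, for all $x$,
$$ G_T(x):=\sum_z\big(\one_{B(x,T)}(z)-\one_{B(0,T)}(z)\big)\,g(z-x)\ \longrightarrow\ \kappa_dx . $$
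Let $\nu_T(y,\delta)$ be $T^{1-d}$ times the number of stars within distance $\delta$ of $\partial B(y,T)$. For fixed $y,\delta$ and large $T$ we have $\E\nu_T(y,\delta)\le C\delta$, and $\E G_T(y)=\kappa_dy$ by \eqref{eq:newton}. Both variables are sums of terms of size $O(T^{1-d})$ over a region of volume $O(T^{d-1})$, so their variances are $O(T^{1-d})$. This is summable along $T_j=j^{2/3}$. Hence almost surely, for all rational $y$ and all rational $\delta>0$,
$$ G_{T_j}(y)\to\kappa_dy,\qquad \limsup_j\nu_{T_j}(y,\delta)\le C\delta . $$

Given any $x$ and a rational $\delta>0$, choose a rational $y$ with $|x-y|<\delta$. We compare $G_T(x)$ with $G_{T_j}(y)$ for $T_j\le T\le T_{j+1}$ and large $j$. All nonzero terms come from a shell of bounded width around $\partial B(0,T_j)$, which holds $O(T^{d-1})$ stars. Replacing $g(z-x)$ by $g(z-y)$ therefore changes the sum by $O(1/T)$. Since $T_{j+1}-T_j\to0$, the indicators differ only for stars counted by $\nu_{T_j}(y,\delta)$ or $\nu_{T_j}(0,\delta)$, and each such star contributes at most $CT^{1-d}$. Thus $\limsup_T|G_T(x)-\kappa_dx|\le C\delta$, and $\delta$ was arbitrary. \qed

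\section{Small values of a vector of forces \label{sec:small}}

\begin{lem}\label{lem:small}
There is a constant $C_0\ge4$, depending only on $d$, with the following property. Let $\lambda\ge2$ and $\delta>0$, let $W$ be $C_0\lambda$-sparse, and fix $x_w\in B(w,2)$ for each $w\in W$. Then
$$ \p\Big(B(w,\lambda)\text{ contains a star and }|F(x_w)|\le\delta,\text{ for all }w\in W\Big)\le(C\lambda^d\delta)^{d|W|}. $$
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{eq:expand}
|g(a)-g(b)|\ge |a|^{-d}\,|a-b|\qquad\text{if }0<|b|\le|a|.
\end{equation}
Indeed, with $t=(|a|/|b|)^d\ge1$ this says $|a-tb|\ge|a-b|$. The difference of the squares is $(t-1)\big(t|b|^2+|b|^2-2a\cdot b\big)$, which is nonnegative because $t|b|^2\ge|a|^2$.

By \eqref{eq:mecke}, the probability in the lemma is at most $\E\vol({\cal Y})$, where ${\cal Y}$ is the set of $y\in\prod_{w\in W}B(w,\lambda)$ such that
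$$ \Big|F(x_w)+\sum_{v\in W}g(y_v-x_w)\Big|\le\delta\qquad\text{for all }w\in W. $$
We show that ${\cal Y}$ is small whatever the values $F(x_w)$ are. Take $y,y'\in{\cal Y}$, and choose $w$ for which $r=|y_w-y'_w|$ is largest. For $v\ne w$, the ball $B(v,\lambda)$ is at distance at least $|v-w|/2$ from $x_w$, so
$$ |g(y_v-x_w)-g(y_v'-x_w)|\le Cr|v-w|^{-d}. $$
Subtracting the two conditions at $w$, and using \eqref{eq:expand} and sparseness, we get
$$ r(2\lambda)^{-d}\le|g(y_w-x_w)-g(y'_w-x_w)|\le2\delta+Cr(C_0\lambda)^{-d}. $$
If $C_0$ is large enough, this forces $r\le4(2\lambda)^d\delta$. So ${\cal Y}$ lies in a product of $|W|$ balls of that radius.
\end{proof}

\section{Two large deviations estimates \label{sec:large}}

\subsection{The derivative of the force on a sparse set}

For $w\in\R^d$ define a matrix and a number by
$$ A_w=\lim_{T\to\infty}\sum_{3<|z-w|\le T}Dg(z-w),\qquad
H_w=|A_w|+\sum_z(1+|z-w|)^{-d-1}. $$
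The variable $H_w$ will control both the number of stars near $w$ and the size of $DF$ between them.

\begin{lem}\label{lem:H}
If $W$ is $1$-sparse, then $\E\exp\big(c\sum_{w\in W}H_w\big)\le e^{C|W|}$.
\end{lem}

\begin{proof}
Let $h_w(u)=(1+|u-w|)^{-d}$ and $h=\sum_{w\in W}h_w$. If $v\ne w$ and $|u-w|\le|u-v|$, then $|u-v|\ge|v-w|/2$, and so
$$ h_v(u)\le4|v-w|^{-2}(1+|u-w|)^{2-d}. $$
Taking $w$ to be a point of $W$ nearest to $u$ shows that $h\le5$. Since $(1+|u|)^{2-2d}$ is integrable, the same inequality, used on each side of the hyperplane bisecting $v$ and $w$, gives $\int h_vh_w\le C|v-w|^{-2}$. Hence $\|h\|_2^2\le C|W|$.

Each entry of $A_w$ has the form $I(f)$ with $|f|\le Ch_w$. So does the sum in the definition of $H_w$, after its mean is subtracted. Thus $H_w\le C+\sum_{k=0}^{d^2}|I(f_{w,k})|$ with $|f_{w,k}|\le Ch_w$, and
$$ \sum_{w\in W}H_w\le C|W|+\max_\sigma I(f_\sigma),\qquad f_\sigma=\sum_{w,k}\sigma_{w,k}f_{w,k}, $$
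where $\sigma$ runs over the $2^{(d^2+1)|W|}$ choices of signs. We have $|f_\sigma|\le Ch$, so for small $c$ the bound \eqref{eq:exp} gives $\E e^{cI(f_\sigma)}\le e^{C|W|}$. Now sum over $\sigma$.
\end{proof}

\subsection{Differences of the potential}

Since $U$ tends to $-\infty$ at the stars, we compare its values only at points where
$$ M(x)=\sum_z|z-x|^{-d-1} $$
is not too large. Let $\Omega(\theta)$ be the event that there are $a,b\in B(0,2R)$ with $M(a),M(b)\le R^{1/10}$ and $U(a)-U(b)\ge\theta R$.

\begin{lem}\label{lem:pot}
For $R\ge C$ and $R^{-1/10}\le\theta\le1$,
$$ \p(\Omega(\theta))\le
\begin{cases}
CR^{4d}\exp(-c\,\theta^2R), & d=3,\\[2pt]
CR^{4d}\exp(-c\,\theta R^{5/4}), & d\ge4.
\end{cases} $$
\end{lem}

\begin{proof}
Let $q=R^{1/4}$ and $\varphi_q=\min(\varphi,1/q)$, and remove the singularities of $U$ by setting
$$ V(x)=U(x)+\sum_z(\varphi-\varphi_q)(z-x). $$
The function $\varphi-\varphi_q$ is integrable and vanishes outside $B(0,q)$, and $0\le V-U\le q^3M$.

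Fix $x,y\in B(0,3R)$. By \eqref{eq:newton}, $\int_{B(0,T)}\varphi(u-x)\,du+\kappa_d|x|^2/2$ does not depend on $x\in B(0,T)$. The two translates of $\varphi-\varphi_q$ have the same integral. So \eqref{eq:potential} gives, almost surely,
$$ V(x)-V(y)=I(f),\qquad f(u)=\varphi_q(u-y)-\varphi_q(u-x). $$
Here $|f|\le1/q$, and $|f(u)|\le CR|u|^{1-d}$ for $|u|\ge6R$. Therefore
$$ \|f\|_2^2\le4\int_{B(0,9R)}\varphi_q^2+CR^{4-d}\le\Lambda:=
\begin{cases} CR,& d=3,\\ C\log R,& d\ge4,\end{cases} $$
and \eqref{eq:exp} shows that $\E e^{s(V(x)-V(y))}\le e^{s^2\Lambda}$ for $0<s\le q$.

Now suppose that $a,b$ are as in the definition of $\Omega(\theta)$. No star is within distance $2/R$ of $a$ or $b$, so $M\le CR^{1/10}$ on the balls $B(a,1/R)$ and $B(b,1/R)$. On these balls $\Delta U=-d\kappa_d$. By the mean value property, the average of $U(x)-U(y)$ over $B(a,1/R)\times B(b,1/R)$ equals $U(a)-U(b)$. The average of $V(x)-V(y)$ is thus at least $\theta R-CR^{17/20}\ge\theta R/2$, and Jensen's inequality gives
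$$ \int_{B(0,3R)}\int_{B(0,3R)}e^{s(V(x)-V(y))}\,dx\,dy\ \ge\ cR^{-2d}e^{s\theta R/2}. $$
By Fubini's theorem and Markov's inequality,
$$ \p(\Omega(\theta))\le CR^{4d}\exp\big(s^2\Lambda-s\theta R/2\big). $$
Take $s$ to be a small constant times $\theta$ if $d=3$, and $s=q$ if $d\ge4$.
\end{proof}

\section{Proof of Theorem \ref{thm:cross} \label{sec:proof}}

\subsection{Reduction to a sparse set of points}

Let $\LL=d^{-1/2}\Z^d$, so that every point of $\R^d$ is within distance $1/2$ of $\LL$. Given $S\ge1$, define {\bf skeletons} recursively. A $0$-skeleton is a single point of $\LL$. A $(k+1)$-skeleton is a set of diameter at most $2^{k+5}S$ which is the union of two $k$-skeletons at distance at least $3S(3/2)^k$ from each other.

\begin{lem}\label{lem:skeleton}
Let $n\ge0$ and $N=2^n$.\\
(i) Every $n$-skeleton has $N$ points and is $S$-sparse.\\
(ii) Up to translation, there are at most $(CS)^{dN}$ $n$-skeletons.\\
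(iii) A continuous path whose endpoints are at distance at least $8SN$ passes within distance $1/2$ of every point of some $n$-skeleton.
\end{lem}

\begin{proof}
(i) Seen from any one of its points, the rest of an $n$-skeleton consists of groups of $2^k$ points at distance at least $3S(3/2)^k$, one for each $0\le k<n$. The sum of the inverse square distances is thus at most $(3S)^{-2}\sum_{k\ge0}(8/9)^k=S^{-2}$.

(ii) Let $a_k$ be the number of $k$-skeletons up to translation. Choosing the two halves and their relative position gives $a_{k+1}\le(C2^kS)^da_k^2$. Since $a_0=1$,
$$ 2^{-n}\log a_n\le\sum_{k\ge0}2^{-k-1}d\log(C2^kS)=d\log(2CS). $$

(iii) Let $\ell_k=8S\big(2^k-(3/2)^k\big)$, so that $\ell_0=0$ and $\ell_{k+1}=2\ell_k+4S(3/2)^k$. We show by induction that a distance of at least $\ell_k$ between the endpoints suffices for a $k$-skeleton. This is clear for $k=0$. Given a path from $x$ with endpoints at least $\ell_{k+1}$ apart, stop it at its first point $x'$ on $\partial B(x,\ell_{k+1})$. Follow the stopped path forwards from $x$ until it first meets $\partial B(x,\ell_k)$, and backwards from $x'$ until it first meets $\partial B(x',\ell_k)$. Each of these two pieces provides a $k$-skeleton. The two skeletons are at distance at least $\ell_{k+1}-2\ell_k-1\ge3S(3/2)^k$, and their union has diameter at most $2\ell_{k+1}+1\le2^{k+5}S$.
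\end{proof}

\subsection{Good and bad points}

Let $K_0$ be a large constant depending only on $d$; the constants $C,c$ in this subsection do not depend on it. Let $K_0\le K\le\frac1{20}\log R$, which in particular makes $R$ large. With $C_0$ from Lemma \ref{lem:small}, set
$$ \eps=e^{-K},\qquad\lambda=K^{1/d},\qquad S=C_0\lambda. $$
For $w\in\LL$ let $\Sigma_w=\{x\in B(w,2)\setminus\cZ:|F(x)|\le2\eps\}$.

\begin{defi}
A point $w\in\LL$ is {\bf bad} if one of the following holds, and {\bf good} otherwise:\\
(1) $B(w,\lambda)$ contains no star;\\
(2) $H_w>K$;\\
(3) $B(w,\lambda)$ contains a star and $\vol(\Sigma_w)\ge\eps^{d-1/2}$.
\end{defi}

\begin{lem}\label{lem:good}
Almost surely, for every good $w$ there is a set $J_w\subset[1,2]$ of measure at least $1/2$ such that $|F(x)|\ge\eps$ and $M(x)\le R^{1/10}$ whenever $|x-w|\in J_w$.
\end{lem}

\begin{proof}
Since $H_w\le K$, the ball $B(w,3)$ holds at most $4^{d+1}K$ stars. Let $J$ be the set of $t\in[1,2]$ for which $\partial B(w,t)$ is at distance at least $K^{-2}$ from every star. Its measure is at least $1-C/K\ge3/4$.

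Let $|x-w|\in J$. Every star, whether in $B(w,3)$ or not, satisfies $|z-x|\ge(1+|z-w|)/(4K^2)$. Hence $M(x)\le(4K^2)^{d+1}K$. Proposition \ref{prop:exist}, applied to $\cZ-w$, gives
$$ DF(x)=\kappa_d\Id-\lim_{T\to\infty}\sum_{|z-w|\le T}Dg(z-x). $$
The stars in $B(w,3)$ contribute at most $CM(x)$. For the others, $|Dg(z-x)-Dg(z-w)|\le C(1+|z-w|)^{-d-1}$, so together they contribute at most $CH_w$. Consequently
$$ M(x),\ |DF(x)|\ \le\ L:=K^{2d+4}\le e^{2K}\le R^{1/10}. $$

Let $J'$ be the set of $t\in J$ such that $|F|<\eps$ somewhere on $\partial B(w,t)$. For $t\in J'$, the set $\Sigma_w$ contains a cap of this sphere of geodesic radius $\eps/L$, whose area is at least $c(\eps/L)^{d-1}$. Since $w$ is good, $\vol(\Sigma_w)<\eps^{d-1/2}$. Integrating over $t$, we find that $J'$ has measure at most $CL^{d-1}\eps^{1/2}\le1/4$. Take $J_w=J\setminus J'$.
\end{proof}

We next bound the probability that many points are bad. Let $W\subset\LL$ be an $S$-sparse set with $m$ points. The probability that all of them satisfy (1) is $e^{-\kappa_dKm}$, since the balls are disjoint. For (2) it is at most $e^{(C-cK)m}$, by Lemma \ref{lem:H}. For (3), integrate the bound of Lemma \ref{lem:small}, with $\delta=2\eps$, over all choices of the points $x_w\in B(w,2)$. This gives
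$$ \E\prod_{w\in W}\Big(\vol(\Sigma_w)\,\one_{\{\cZ\cap B(w,\lambda)\ne\emptyset\}}\Big)\le(CK\eps)^{dm}, $$
so by Markov's inequality the probability is at most $(CK^d\eps^{1/2})^m$. All three probabilities are therefore at most $e^{-cKm}$.

Choose $N=2^n$ with $R/(16S)<N\le R/(8S)$. Let $\Omega_*$ be the event that some $n$-skeleton contained in $B(0,3R)$ has at least $N/2$ bad points. Such a skeleton has a subset of at least $N/6$ points that all satisfy the same one of (1), (2), (3). By Lemma \ref{lem:skeleton}(i),(ii) and a union bound over the skeleton, the subset and the condition,
$$ \p(\Omega_*)\le CR^d(CS)^{dN}\cdot2^N\cdot3e^{-cKN/6}. $$
Since $S^d=C_0^dK$ and $K\ge K_0$ is large, this yields
\begin{equation}\label{eq:union}
\p(\Omega_*)\le CR^de^{-cKN}\le CR^d\exp\big(-cRK^{\frac{d-1}{d}}\big).
\end{equation}

\subsection{Completion of the proof}

We claim that, up to a null set,
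\begin{equation}\label{eq:inclusion}
E_R\subset\Omega_*\cup\Omega(\eps^2).
\end{equation}
Suppose that $E_R$ occurs and $\Omega_*$ does not. Some arc $\Gamma\subset B(0,2R)$ of a flow curve has endpoints at distance at least $R$. By Lemma \ref{lem:skeleton}(iii), it passes within distance $1/2$ of all points of an $n$-skeleton, and more than $N/2$ of these points are good.

For each such good point $w$, choose a subarc $\Gamma_w\subset B(w,2)$ of $\Gamma$ that joins $\partial B(w,1)$ and $\partial B(w,2)$. These subarcs are disjoint, because $S>4$. Each $\Gamma_w$ meets all the spheres $\partial B(w,t)$ with $t\in J_w$. Since $x\mapsto|x-w|$ is $1$-Lipschitz, the part of $\Gamma_w$ on these spheres has length at least $1/2$. Now $U$ decreases along $\Gamma$, and by Lemma \ref{lem:good} its decrease along $\Gamma_w$ is
$$ \int_{\Gamma_w}|F(x)|\,|dx|\ge\eps/2 . $$
The same lemma provides a point $a$ on the first of the subarcs, and a point $b$ on the last, with $M(a),M(b)\le R^{1/10}$. Adding up the decreases along the subarcs in between, we get
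$$ U(a)-U(b)\ge\Big(\frac N2-2\Big)\frac\eps2\ge\frac{\eps R}{128\,S}\ge\eps^2R . $$
This proves \eqref{eq:inclusion}.

Since $\eps^2\ge R^{-1/10}$, Lemma \ref{lem:pot} applies with $\theta=\eps^2$, and we combine it with \eqref{eq:union}. If $d=3$, take $K=K_0$. Then $\eps$ is a constant, and $\p(E_R)\le CR^{12}e^{-cR}$. If $d\ge4$, take $K=\frac1{20}\log R$. Then $\eps^2=R^{-1/10}$, and
$$ \p(E_R)\le CR^d\exp\big(-cR(\log R)^{\frac{d-1}{d}}\big)+CR^{4d}\exp\big(-cR^{23/20}\big). $$
These bounds hold for $R\ge e^{20K_0}$. Adjusting $C$ and $c$ absorbs the powers of $R$ and covers the remaining $R>2$. \qed

\end{document}
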